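\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\renewcommand{\Im}{\operatorname{Im}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\op}{\operatorname{op}\nolimits}
\newcommand{\e}{\operatorname{e}\nolimits}
\newcommand{\Lae}{\Lambda^{\e}}
\newcommand{\Ae}{A^{\e}}
\newcommand{\Tatetor}{\operatorname{\widehat{Tor}}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\newcommand{\TateHH}{\operatorname{\widehat{HH}}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremempty}{Theorem}

\begin{document}
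\title{Tate-Hochschild duality for Frobenius algebras by transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tate-Hochschild cohomology, Tate-Hochschild homology, Frobenius algebras, Casimir element, quantum complete intersections}

\subjclass[2020]{Primary: 16E40. Secondary: 16E30, 16D50}

\begin{abstract}
Let $\Lambda$ be a Frobenius algebra over a field. We give an elementary proof of the duality theorems of Bergh-Jorgensen and Eu-Schedler, which match the Tate-Hochschild (co)homology of $\Lambda$ in degrees $n$ and $-(n+1)$. An anti-automorphism of the enveloping algebra fixes the Casimir element, and as a result the two sides are computed by mutually transposed matrices. We then recover the Tate-Hochschild cohomology of certain quantum complete intersections.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{Nakayama}, Nakayama extended the Hochschild cohomology of a Frobenius algebra to negative degrees, on the model of the Tate cohomology of a finite group. The resulting groups, and their homological counterparts, were later studied by Eu and Schedler in \cite{EuSchedler} and by Bergh and Jorgensen in \cite{BerghJorgensen}. In this paper we give a short proof of the following duality. Its first half is due to Bergh and Jorgensen, and its second half to Eu and Schedler.

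\begin{theoremempty}
If $\nu$ is a Nakayama automorphism of a Frobenius algebra $\La$ over a field $k$, then for every integer $n$
\begin{align*}
\dim_k \TateHH^n(\La,\La) &= \dim_k \TateHH^{-(n+1)}(\La,{_{\nu^2}\La_1}), \\
\dim_k \TateHH_n(\La,\La) &= \dim_k \TateHH_{-(n+1)}(\La,\La).
\end{align*}
\end{theoremempty}

Our proof runs as follows. Write a complete resolution of $\La$ as a sequence of matrices over the enveloping algebra $\Lae$, with the Casimir element $s$ in the middle. Transpose these matrices, applying the anti-automorphism $a \otimes b \mapsto b \otimes \nu(a)$ to the entries. This fixes $s$, and so the outcome is again a complete resolution of $\La$. When we compute the two sides of either equality from these two resolutions, we obtain mutually dual complexes of vector spaces.

The proof in \cite{BerghJorgensen} starts from a duality for modules over Gorenstein algebras, which rests on the balancedness of Tate homology. It then determines the Nakayama automorphism of $\Lae$, and moves the resulting twists between the variables of $\Tatetor$. Recently, Armenta \cite{Armenta} deduced the cohomological duality from Serre duality in the stable category of bimodules, by computing the value of the Nakayama functor of $\Lae$ on $\La$. The argument closest to ours is the one given for homology in \cite[Section 2.1]{EuSchedler}, and we take from it the idea of comparing a complete resolution with a reversed one. There the reversed resolution is $\Hom_{\Lae}(\mathbb{T},\Lae) \otimes_{\La} \Hom_k(\La,k)$. One shows that the bimodules $\Hom_{\Lae}(\Lambda,\Lae)$ and $\Hom_k(\La,k)$ are mutually inverse, and concludes through a chain of $\Hom$-tensor isomorphisms.

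What we add is the observation that a classical one-line identity for $s$ can replace these steps. We do not need to determine $\Hom_{\Lae}(\La,\Lae)$ or the Nakayama automorphism of $\Lae$, and we use neither Serre duality nor balancedness. Cohomology and homology are treated in the same way, in all degrees at once. Apart from linear algebra, we rely only on the fact that the groups in the theorem are well defined.

Section \ref{resolutions} contains the definitions. In Section \ref{frobeniusalg} we prove the theorem, with coefficients in an arbitrary bimodule. We then rewrite it in the form given in \cite[Theorem 3.7]{BerghJorgensen}, where the coefficients occupy the other variable; only this rewriting needs balancedness, and we include the proof. The Gorenstein results of \cite{BerghJorgensen} are neither used nor reproved. Finally, in Section \ref{quantumci} we apply the duality to recover the computation in \cite[Theorem 4.9]{BerghJorgensen} for quantum complete intersections.

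\section{Complete resolutions}\label{resolutions}

Let $k$ be a field, and write $D = \Hom_k(-,k)$. Throughout, $\La$ is a \emph{Frobenius algebra}: a finite dimensional $k$-algebra with a linear form $\varphi$ for which the pairing $(x,y) \mapsto \varphi(xy)$ is nondegenerate. The corresponding \emph{Nakayama automorphism} $\nu$ is determined by
$$\varphi(xy) = \varphi(\nu(y)x).$$
A bimodule $B$ is both a left and a right module over $\Lae = \La \otimes_k \La^{\op}$, and $D(B)$ is again a bimodule, through
$$(a \otimes b)x = axb, \qquad x(a \otimes b) = bxa, \qquad (afb)(x) = f(bxa).$$
For automorphisms $\sigma$ and $\tau$ of $\La$, we write ${_{\sigma}B_{\tau}}$ for $B$ with the action $a \cdot x \cdot b = \sigma(a)x\tau(b)$. Since $\varphi(\nu(a)ybx) = \varphi(ybxa)$, the map $y \mapsto \varphi(y \, -)$ is an isomorphism of bimodules
\begin{equation}\label{dualalgebra}
{_{\nu}\La_1} \cong D(\La).
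\end{equation}

A tensor product of nondegenerate pairings is nondegenerate, so the form $\varphi \otimes \varphi$ gives an isomorphism $\Lae \cong D(\Lae)$ of left modules. Hence $\Lae$ is selfinjective, and each finitely generated $\Lae$-module $M$ embeds in a finitely generated free one. A \emph{complete resolution} of $M$ is an acyclic complex
$$\mathbb{T} \colon \cdots \to T_1 \xrightarrow{d_1} T_0 \xrightarrow{d_0} T_{-1} \xrightarrow{d_{-1}} T_{-2} \to \cdots$$
of finitely generated projective left $\Lae$-modules with $\Im d_0 \cong M$. By selfinjectivity, the complex $\Hom_{\Lae}(\mathbb{T},\Lae)$ is acyclic too. Any two complete resolutions of $M$ are homotopy equivalent (cf.\ \cite{AvramovMartsinkovsky}), and so one may define
$$\Tateext^n_{\Lae}(M,B) = \Ho^n(\Hom_{\Lae}(\mathbb{T},B)), \qquad \Tatetor_n^{\Lae}(B,M) = \Ho_n(B \otimes_{\Lae} \mathbb{T}).$$
For $M = \La$, these are the \emph{Tate-Hochschild} groups $\TateHH^n(\La,B)$ and $\TateHH_n(\La,B)$.

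Suppose that each $T_n$ is free, of rank $r_n$. We write its elements as rows, so that $d_n$ is right multiplication by an $r_n \times r_{n-1}$ matrix $C_n$ over $\Lae$. Then $\TateHH^n(\La,B)$ and $\TateHH_n(\La,B)$ are the homology groups, respectively, of
\begin{align}
& B^{r_{n-1}} \xrightarrow{C_n \cdot} B^{r_n} \xrightarrow{C_{n+1} \cdot} B^{r_{n+1}} && \text{(columns)}, \label{columns} \\
& B^{r_{n+1}} \xrightarrow{\cdot C_{n+1}} B^{r_n} \xrightarrow{\cdot C_n} B^{r_{n-1}} && \text{(rows)}. \label{rows}
\end{align}

\section{Duality for Frobenius algebras}\label{frobeniusalg}

Define an anti-automorphism of $\Lae$ by
$$(a \otimes b)^{\dagger} = b \otimes \nu(a).$$
For a matrix $C$ over $\Lae$, let $C^{\dagger}$ be its transpose with $\dagger$ applied to every entry, so that $(CC')^{\dagger} = (C')^{\dagger}C^{\dagger}$. Choose bases $\{u_i\}$ and $\{v_i\}$ of $\La$ with $\varphi(v_iu_j) = \delta_{ij}$, and form the \emph{Casimir element}
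$$s = \sum_i u_i \otimes v_i \in \Lae.$$
We need two of its properties. Both are classical (see \cite{KadisonStolin} for background).

\begin{lemma}\label{casimir}
The element $s$ satisfies $s^{\dagger} = s$. Its left annihilator is the kernel of the multiplication map $\mu \colon \Lae \to \La$, and hence $\Lae s \cong \La$.
\end{lemma}

\begin{proof}
By nondegeneracy, the formula $E(a \otimes b)(x) = a \varphi(bx)$ defines a linear bijection $E \colon \Lae \to \End_k(\La)$. Both $E(s)$ and $E(s^{\dagger})$ are the identity, since $E(s)(u_j) = u_j$ and
$$E(s^{\dagger})(v_j) = \sum_i v_i \varphi(\nu(u_i)v_j) = \sum_i v_i \varphi(v_ju_i) = v_j.$$
Thus $s^{\dagger} = s$. Moreover, $E((a \otimes b)s)(x) = a E(s)(bx) = abx$. Therefore $E(\gamma s)$ is left multiplication by $\mu(\gamma)$ for every $\gamma \in \Lae$, and so $\gamma s = 0$ precisely when $\mu(\gamma)=0$.
\end{proof}

It follows that a complete resolution with $s$ in the middle can be read backwards.

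\begin{lemma}\label{transpose}
There is a complete resolution $\mathbb{T}$ of $\La$ by free modules, with matrices $C_n$, such that the sequence $\mathbb{T}^{\dagger}$ whose $n$th matrix is $C_{-n}^{\dagger}$ is also a complete resolution of $\La$.
\end{lemma}

\begin{proof}
Let $d_0$ be the map $\Lae \xrightarrow{\cdot s} \Lae$. Continue it to the left by a free resolution of its kernel, and to the right by repeatedly embedding the cokernel in a free module, always of finite rank. As $\Im d_0 = \Lae s \cong \La$, this gives a complete resolution $\mathbb{T}$ of $\La$.

The acyclic complex $\Hom_{\Lae}(\mathbb{T},\Lae)$ consists of columns $c$, with maps $c \mapsto C_nc$. Since $(C_nc)^{\dagger} = c^{\dagger}C_n^{\dagger}$, the linear bijections $c \mapsto c^{\dagger}$ carry it to $\mathbb{T}^{\dagger}$. Hence $\mathbb{T}^{\dagger}$ is an acyclic complex of free modules. Its zeroth differential is still $d_0$, because $s^{\dagger} = s$.
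\end{proof}

We can now prove the duality. Taking dimensions in the last two isomorphisms below gives the theorem in the introduction.

\begin{theorem}\label{duality}
For every bimodule $B$ and every $n \in \mathbb{Z}$, there are isomorphisms
\begin{align*}
D \bigl( \TateHH^n(\La,B) \bigr) &\cong \TateHH^{-(n+1)}(\La,{_{\nu}D(B)_1}), \\
D \bigl( \TateHH_n(\La,B) \bigr) &\cong \TateHH_{-(n+1)}(\La,{_{\nu^{-1}}D(B)_1}).
\end{align*}
For $B = \La$, they become
\begin{align*}
D \bigl( \TateHH^n(\La,\La) \bigr) &\cong \TateHH^{-(n+1)}(\La,{_{\nu^2}\La_1}), \\
D \bigl( \TateHH_n(\La,\La) \bigr) &\cong \TateHH_{-(n+1)}(\La,\La).
\end{align*}
\end{theorem}

\begin{proof}
Let $\gamma = a \otimes b$ and $x \in B$. For $f \in {_{\nu}D(B)_1}$ we have
$$(\gamma f)(x) = f(bx\nu(a)) = f(\gamma^{\dagger}x).$$
Thus, for any matrix $C$, the dual of the map $C^{\dagger} \cdot$ on columns over $B$ is the map $C \cdot$ on columns over ${_{\nu}D(B)_1}$. By \eqref{columns} applied to $\mathbb{T}^{\dagger}$, the group $\TateHH^n(\La,B)$ is the homology of $C_{-n}^{\dagger} \cdot$ followed by $C_{-(n+1)}^{\dagger} \cdot$. Its dual is therefore the homology of $C_{-(n+1)} \cdot$ followed by $C_{-n} \cdot$. By \eqref{columns} applied to $\mathbb{T}$, this is $\TateHH^{-(n+1)}(\La,{_{\nu}D(B)_1})$.

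For $f \in {_{\nu^{-1}}D(B)_1}$ we have
$$(f\gamma^{\dagger})(x) = f(bxa) = f(x\gamma).$$
Thus the dual of \eqref{rows} consists of $\cdot C_n^{\dagger}$ followed by $\cdot C_{n+1}^{\dagger}$, on rows over ${_{\nu^{-1}}D(B)_1}$. These are the matrices of $\mathbb{T}^{\dagger}$ with indices $-n$ and $-(n+1)$, so the homology is $\TateHH_{-(n+1)}(\La,{_{\nu^{-1}}D(B)_1})$.

The case $B = \La$ follows from \eqref{dualalgebra}.
\end{proof}

In \cite[Theorem 3.7]{BerghJorgensen}, the duality with coefficients is stated with $\La$ in the other variable on the right-hand side. To pass to that form we use the balancedness of Tate homology, which is known (see \cite[Section 2.1]{EuSchedler}, and \cite{ChristensenJorgensen, EnochsEstradaIacob} for general rings). In our setting it comes down to dimension shifting.

\begin{lemma}\label{switch}
If $M$ and $N$ are finitely generated bimodules, then
$$\Tatetor^{\Lae}_n(N,M) \cong \Tatetor^{\Lae}_n(M,N), \qquad \Tateext_{\Lae}^n(M,D(N)) \cong \Tateext_{\Lae}^n(N,D(M))$$
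for all $n \in \mathbb{Z}$.
\end{lemma}

\begin{proof}
Let $M_i$ and $N_i$ be the images of the $i$th differentials in complete resolutions of $M$ and $N$. Switching the factors gives a natural isomorphism $N \otimes_{\Lae} M \cong M \otimes_{\Lae} N$, so ordinary $\Tor$ over $\Lae$ is symmetric in its two bimodule arguments. Truncating the resolutions at degree $n-1$, we therefore find
$$\Tatetor^{\Lae}_n(N,M) \cong \Tor^{\Lae}_1(N_0,M_{n-1}), \qquad \Tatetor^{\Lae}_n(M,N) \cong \Tor^{\Lae}_1(N_{n-1},M_0).$$
These groups are isomorphic, since for all $i,j \in \mathbb{Z}$ dimension shifting gives
$$\Tor^{\Lae}_1(N_i,M_{j+1}) \cong \Tor^{\Lae}_2(N_i,M_j) \cong \Tor^{\Lae}_1(N_{i+1},M_j).$$
The second isomorphism of the lemma is the dual of the first, by the adjunction $\Hom_{\Lae}(-,D(N)) \cong D(N \otimes_{\Lae} -)$.
\end{proof}

In the corollary a vector space is identified with its dual. We therefore take $B$ finitely generated, as in \cite[Theorem 3.5]{BerghJorgensen}, from which the statement is derived there.

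\begin{corollary}\label{othervariable}
If $B$ is a finitely generated bimodule, then for all $n \in \mathbb{Z}$
\begin{align*}
\TateHH_n(\La,B) &\cong \Tatetor^{\Lae}_{-(n+1)}(\La,{_{\nu^{-1}}D(B)_1}), \\
\TateHH^n(\La,B) &\cong \Tateext_{\Lae}^{-(n+1)}(B,{_{\nu^2}\La_1})
\end{align*}
as vector spaces.
\end{corollary}

\begin{proof}
All these spaces are finite dimensional, and the first isomorphism follows at once from Theorem \ref{duality} and Lemma \ref{switch}. Twisting is an autoequivalence of the category of bimodules, so the same lemma gives
$$\TateHH^m(\La,{_{\nu}D(B)_1}) \cong \Tateext^m_{\Lae}({_{\nu^{-1}}\La_1},D(B)) \cong \Tateext^m_{\Lae}(B,D({_{\nu^{-1}}\La_1})).$$
By \eqref{dualalgebra} we have $D({_{\nu^{-1}}\La_1}) = {_1D(\La)_{\nu^{-1}}} \cong {_{\nu}\La_{\nu^{-1}}}$, and $\nu$ maps the latter bimodule isomorphically onto ${_{\nu^2}\La_1}$. Now take $m = -(n+1)$ and apply Theorem \ref{duality}.
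\end{proof}

\section{Quantum complete intersections}\label{quantumci}

In this section $a,b \ge 2$ are integers, $q \in k$ is nonzero and not a root of unity, and
$$A = k \langle x,y \rangle / (x^a, \, xy-qyx, \, y^b).$$
This algebra is $\mathbb{Z}^2$-graded, with the monomials $x^iy^j$ for $0 \le i<a$ and $0 \le j<b$ as a basis. Let $\varphi$ extract the coefficient of $z = x^{a-1}y^{b-1}$. Two monomials pair nontrivially precisely when their degrees add up to that of $z$. Hence $A$ is Frobenius. Moving $x$ past $x^{a-2}y^{b-1}$ and $y$ past $x^{a-1}y^{b-2}$, we find
$$\nu(x) = q^{1-b}x, \qquad \nu(y) = q^{a-1}y.$$
By Theorem \ref{duality}, the groups $\TateHH^n(A,A)$ are determined by the cohomology in non-negative degrees with coefficients in $A$ and in ${_{\nu^2}A_1}$. We treat these two bimodules together, by reducing to one variable. This method of reduction is that of Briggs and Witherspoon \cite[Theorem 3.1]{BriggsWitherspoon} (see also \cite{BerghOppermann, Oppermann}), and we verify the case needed. The groups $\HH^n(A,A)$ were computed in \cite{BerghErdmann}.

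The algebra $R = k[x]/(x^a)$ has the familiar graded resolution $\mathbb{P}$ by free bimodules $Re_nR$, with
$$d(e_{2t+1}) = xe_{2t} - e_{2t}x, \qquad d(e_{2t+2}) = \sum_{h=0}^{a-1} x^he_{2t+1}x^{a-1-h},$$
where the generators have internal degrees $|e_{2t}| = ta$ and $|e_{2t+1}| = ta+1$. For nonzero scalars $\alpha, \beta$, let $x$ act on $R$ as $\alpha x$ from the left and as $\beta x$ from the right. The bimodule maps from $\mathbb{P}$ to this bimodule form the complex
$$K_a(\alpha,\beta) \colon R \xrightarrow{(\alpha-\beta)x} R \xrightarrow{\rho x^{a-1}} R \xrightarrow{(\alpha-\beta)x} R \to \cdots, \qquad \rho = \sum_{h=0}^{a-1}\alpha^h\beta^{a-1-h}.$$
We say that a map has \emph{weight} $i$ if it raises internal degrees by $i$, and write $K_a(\alpha,\beta)_i$ for the summand of weight $i$. Three facts can be read off.
\begin{enumerate}
\item[(i)] $K_a(\alpha,\beta)_i = 0$ for $i \ge a$.
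\item[(ii)] If $\alpha/\beta$ is not a root of unity, then $\alpha - \beta$ and $\rho$ are nonzero. The cohomology is then spanned by $x^{a-1}$, in degree $0$ and weight $a-1$.
\item[(iii)] $K_a(1,1)_0$ is the complex $k \xrightarrow{0} k$, in degrees $0$ and $1$.
\end{enumerate}
We define $\mathbb{P}'$ and $K_b$ in the same way for $k[y]/(y^b)$.

\begin{proposition}\label{ordinary}
The space $\HH^0(A,A)$ has basis $\{1,z\}$, the spaces $\HH^1(A,A)$ and $\HH^2(A,A)$ have dimensions $2$ and $1$, and $\HH^n(A,A)=0$ for $n \ge 3$. Moreover, $\HH^0(A,{_{\nu^2}A_1}) = kz$, and $\HH^n(A,{_{\nu^2}A_1}) = 0$ for $n \ge 1$.
\end{proposition}

\begin{proof}
The rules
\begin{align*}
x(p \otimes p') &= xp \otimes p', & y(p \otimes p') &= q^{-|p|} p \otimes yp', \\
(p \otimes p')x &= q^{-|p'|} px \otimes p', & (p \otimes p')y &= p \otimes p'y
\end{align*}
make $\mathbb{P} \otimes_k \mathbb{P}'$ a complex of $A$-bimodules, free on the elements $e_n \otimes e'_l$. By the K\"unneth formula, it is a resolution of $A$.

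Fix an integer $m$. We claim that the summand of weight $(i,j)$ in the complex $\Hom_{\Ae}(\mathbb{P} \otimes_k \mathbb{P}', {_{\nu^m}A_1})$ is isomorphic to
\begin{equation}\label{factors}
K_a(q^{m(1-b)},q^{-j})_i \otimes_k K_b(q^{m(a-1)-i},1)_j.
\end{equation}
Send $f \otimes g$ in \eqref{factors} to the map $F \colon p \otimes p' \mapsto f(p)g(p')$. Clearly $F$ respects the left action of $x$ and the right action of $y$. It respects the other two actions because $f(p)$ and $g(p')$ have degrees $|p|+i$ and $|p'|+j$:
\begin{align*}
F((p \otimes p')x) &= q^{-|p'|-j}f(p)xg(p') = f(p)g(p')x, \\
F(y(p \otimes p')) &= q^{m(a-1)-|p|-i}f(p)yg(p') = \nu^m(y)f(p)g(p').
\end{align*}
The assignment commutes with the differentials, and evaluation on the free generators shows that it is bijective. This proves the claim.

The ratios $\alpha/\beta$ for the two factors in \eqref{factors} are $q^{j-m(b-1)}$ and $q^{m(a-1)-i}$, and by (i) we may assume that $i<a$ and $j<b$. When $m=2$, both exponents are nonzero. By (ii), the only cohomology is then $kz$, in degree $0$.

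When $m=0$, the weight $(0,0)$ contributes dimensions $1,2,1$ in degrees $0,1,2$, by (iii). Suppose that another weight contributes. By (ii), if $j \ne 0$ then $i = a-1 \neq 0$, and if $i \neq 0$ then $j = b-1 \neq 0$. Hence this weight is $(a-1,b-1)$, and it contributes $kz$ in degree $0$.
\end{proof}

It remains to see that $z$ disappears in Tate-Hochschild cohomology.

\begin{theorem}\label{codim2}
For the algebra $A$ above,
$$\dim \TateHH^n(A,A) = \left \{
\begin{array}{ll}
1 & \text{if } n=0,2 \\
2 & \text{if } n=1 \\
0 & \text{otherwise.}
\end{array}
\right.$$
\end{theorem}

\begin{proof}
Let $B = {_{\nu^m}A_1}$ with $m \in \{0,2\}$. The resolution $\mathbb{T}$ constructed in Lemma \ref{transpose} shows that $\TateHH^n(A,B) \cong \HH^n(A,B)$ for $n \ge 1$, and that $\TateHH^0(A,B) \cong \HH^0(A,B)/sB$.

Take the monomials as the basis $\{u_i\}$. Then each $v_i$ is homogeneous of degree complementary to that of $u_i$, so the action of $s$ raises degrees by $(a-1,b-1)$. Hence $sB$ is spanned by $s \cdot 1$, which is $z$ multiplied by the scalar
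$$\sum_i \varphi(\nu^m(u_i)v_i) = \sum_i \varphi(v_i\nu^{m-1}(u_i)) = \sum_{h=0}^{a-1}q^{(m-1)(1-b)h} \cdot \sum_{h=0}^{b-1}q^{(m-1)(a-1)h}.$$
Both geometric sums are nonzero, since $m \ne 1$ and $q$ is not a root of unity. Thus $sB = kz$.

Proposition \ref{ordinary} now gives the stated dimensions for $n \ge 0$, and also shows that $\TateHH^n(A,{_{\nu^2}A_1}) = 0$ for all $n \ge 0$. By Theorem \ref{duality}, the latter means that $\TateHH^n(A,A) = 0$ for all $n<0$.
\end{proof}

\begin{thebibliography}{AvM}
\bibitem[Arm]{Armenta}M.\ Armenta, \emph{The Serre-Hochschild plane of a finite-dimensional algebra}, preprint (2026), arXiv:2609.20220.
\bibitem[AvM]{AvramovMartsinkovsky}L.\ Avramov, A.\ Martsinkovsky, \emph{Absolute, relative, and Tate cohomology of modules of finite Gorenstein dimension}, Proc.\ London Math.\ Soc.\ (3) 85 (2002), 393-440.
\bibitem[BeE]{BerghErdmann}P.A.\ Bergh, K.\ Erdmann, \emph{Homology and cohomology of quantum complete intersections}, Algebra Number Theory 2 (2008), 501-522.
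\bibitem[BeJ]{BerghJorgensen}P.A.\ Bergh, D.A.\ Jorgensen, \emph{Tate-Hochschild homology and cohomology of Frobenius algebras}, J.\ Noncommut.\ Geom.\ 7 (2013), 907-937; numbering as in arXiv:1109.4019.
\bibitem[BeO]{BerghOppermann}P.A.\ Bergh, S.\ Oppermann, \emph{Cohomology of twisted tensor products}, J.\ Algebra 320 (2008), 3327-3338.
\bibitem[BrW]{BriggsWitherspoon}B.\ Briggs, S.\ Witherspoon, \emph{Hochschild cohomology of twisted tensor products}, arXiv:2005.01087.
\bibitem[ChJ]{ChristensenJorgensen}L.W.\ Christensen, D.A.\ Jorgensen, \emph{Tate (co)homology via pinched complexes}, arXiv:1105.2286.
\bibitem[EEI]{EnochsEstradaIacob}E.E.\ Enochs, S.\ Estrada, A.\ Iacob, \emph{Balance with unbounded complexes}, arXiv:1108.1100.
\bibitem[EuS]{EuSchedler}C.-H.\ Eu, T.\ Schedler, \emph{Calabi-Yau Frobenius algebras}, J.\ Algebra 321 (2009), 774-815.
\bibitem[KaS]{KadisonStolin}L.\ Kadison, A.A.\ Stolin, \emph{An approach to Hopf algebras via Frobenius coordinates I}, arXiv:math/0103001.
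\bibitem[Nak]{Nakayama}T.\ Nakayama, \emph{On the complete cohomology theory of Frobenius algebras}, Osaka Math.\ J.\ 9 (1957), 165-187.
\bibitem[Opp]{Oppermann}S.\ Oppermann, \emph{Hochschild cohomology and homology of quantum complete intersections}, Algebra Number Theory 4 (2010), 821-838.
\end{thebibliography}
\end{document}
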